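\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\ii}{\mathrm i}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\He}{\operatorname{He}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}{Remark}

\title{Quasi-optimality of Gramian-based Galerkin reduced order models
for stochastic and bilinear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the Galerkin projection of a linear stochastic system onto the
dominant eigenspace of its reachability Gramian. The known full state error bound weights
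the neglected eigenvalues with a matrix that depends on the reduced model. We remove this
dependence. The squared $\mathcal H_2$ error is shown to lie between the sum of the
neglected eigenvalues and a multiple of this sum, with a factor that is independent of the
input matrix and of the reduced order. Hence, the method is quasi-optimal among all linear
reduced models of the same order. In terms of a condition number $\kappa$ of the drift, the
factor is $8\kappa^2$ in general, of order $(1+\log\kappa)^{1+2\alpha/\pi}$ for sectorial
drift with angle $\alpha$, and $1+\frac1\pi\log\kappa$ for symmetric drift, each multiplied
by an explicit noise constant. A criterion for stability preservation and a bound for
bilinear systems follow. Finally, we show that the exponents $2$ and $1+2\alpha/\pi$ and
the coefficient $1/\pi$ cannot be lowered.
\end{abstract}

\section{Introduction}

A natural way to approximate the whole state of a large control system is to project it
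onto the eigenvectors of the reachability Gramian that belong to the $r$ largest
eigenvalues. Let $\Lambda_2$ contain the remaining eigenvalues. Then, $\tr(\Lambda_2)$ is
the squared distance of the impulse response from this subspace. The reduced order model
(ROM), however, does not compute the projected state. It follows its own dynamics, which
can be much less stable than the original ones. Therefore, it is not clear that a small
value of $\tr(\Lambda_2)$ gives an accurate ROM.\smallskip

For stochastic and bilinear systems, the method was analyzed by Redmann and Pontes Duff
\cite{RP}. They prove that the reduced Gramian $\hat P$ exists even if asymptotic stability
is lost. With $\Lambda_1$ containing the retained eigenvalues, their error bound
\cite[Theorem 4.8]{RP} reads
\begin{equation}\label{old}
\sup_{t\in[0,T]}\E\|x(t)-V\hat x(t)\|\le \cE\,\|u\|_{L^2_T},\qquad
\cE^2=\tr(\hat P-\Lambda_1)+\tr(\Lambda_2\mathcal W_0).
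\end{equation}
The second formula is an identity for the $\mathcal H_2$ error $\cE$. The weight
$\mathcal W_0$ comes from a generalized Sylvester equation containing the reduced
coefficients. It changes with $r$ and with the input matrix, and its size is not estimated
in \cite{RP}.\smallskip

The same difficulty appears in related results. For deterministic systems, Sorensen and
Antoulas \cite{SA} bound the error in terms of $\tr(\Lambda_2)$, with a constant that
involves the reduced resolvent on the imaginary axis. The extension of \eqref{old} to
time-limited Gramians \cite{RJ} retains a weight of the above type, and \cite{R24} points
out that the analogous bound for balanced truncation cannot be computed a priori. The
recent general Gramian bound for quadratic bilinear systems \cite{R26} also involves the
reduced system. A priori bounds are available for a different ROM, which balances an
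observability Gramian against the solution of a matrix inequality \cite{BDR}. In the
analysis of proper orthogonal decomposition for parabolic equations, one uses stronger
norms of the modes or additional snapshots \cite{KV,Singler}.\smallskip

Here, we keep the ROM of \cite{RP} and prove, under the assumptions made there, that
\[
\tr(\Lambda_2)\le\cE^2\le C\tr(\Lambda_2),
\]
where $C$ depends on two scalar quantities of the uncontrolled full system only. If the
drift is symmetric or sectorial, as for discretized parabolic equations, the stiffness
enters $C$ only through its logarithm. For instance, a deterministic system with symmetric
drift $A$ admits $C=1+\frac1\pi\log\cond(A)$, and this is best possible up to an additive
constant smaller than $0.56$. We are not aware of these bounds even in the deterministic
case. The proof has two steps. First, the stochastic error is estimated by the error of a
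deterministic system with additional inputs. Second, the ROM is shown to enter the latter
error through a positive harmonic function, which can be estimated without any information
on the reduced poles.\smallskip

Sections \ref{sec:setup} and \ref{sec:rom} describe the system and the ROM. The main result,
Theorem \ref{main}, is proved in Section \ref{sec:main} and carried over to bilinear
systems in Section \ref{sec:bil}. Section \ref{sec:sharp} contains the matching lower
bounds. A trace inequality for sectorial matrices is deferred to the appendix.

\section{Linear stochastic systems and stability constants}\label{sec:setup}
\subsection{Setting and notation}

Let $W=(W_1,\dots,W_q)^\top$ be a standard Wiener process with respect to a filtration
$(\mathcal F_t)_{t\ge0}$. For $A,N_i\in\R^{n\times n}$ and $B\in\R^{n\times m}$, we study
\begin{equation}\label{sys}
dx(t)=[Ax(t)+Bu(t)]dt+\sum_{i=1}^qN_ix(t)dW_i(t),\qquad x(0)=0,
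\end{equation}
with adapted controls satisfying $\|u\|_{L^2_T}^2:=\E\int_0^T\|u(t)\|^2dt<\infty$. We write
$\|\cdot\|$ for the Euclidean and the spectral norm, $\|\cdot\|_F$ for the Frobenius norm,
$\cond(X)=\|X\|\|X^{-1}\|$ and $\He X=(X+X^*)/2$. Hermitian matrices are ordered by
definiteness.

Let $\Phi(t,s)$ be the fundamental solution of \eqref{sys} and $\Phi(t)=\Phi(t,0)$. We use
the standard facts, see \cite{Damm,RP}, that $x(t)=\int_0^t\Phi(t,s)Bu(s)ds$ and
\[
\E[\Phi(t)X\Phi(t)^\top]=e^{t\mathcal L}(X),\qquad
\mathcal L(X):=AX+XA^\top+\sum_{i=1}^qN_iXN_i^\top.
\]
System \eqref{sys} is always assumed to be mean square asymptotically stable, meaning that
$\E\|\Phi(t)\|^2$ decays exponentially. Since $\E\Phi(t)=e^{At}$, the matrix $A$ is then
Hurwitz.

\subsection{Constants of the uncontrolled system}

Let $R(s)=(sI-A)^{-1}$ and let $Q>0$ solve $A^\top Q+QA+\sum_iN_i^\top QN_i=-I$. We define
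\begin{equation}\label{constants}
\kappa:=\|A\|\sup_{\omega\in\R}\|R(\ii\omega)\|,\qquad
\nu:=\Big\|\sum_{i=1}^qN_i^\top QN_i\Big\|,\qquad
c_\nu:=(1+\nu)\big(\sqrt{1+\nu}+\sqrt\nu\big)^2.
\end{equation}
We have $c_\nu\le4(1+\nu)^2$, and $c_\nu=1$ in the absence of noise. Moreover,
$\kappa\ge\cond(A)\ge1$, and $\kappa=\cond(A)$ if $A$ is symmetric.

Given $\alpha\in(0,\pi/2)$, a matrix $D$ is called \emph{$\alpha$-sectorial} if it is
invertible and $x^*Dx$ lies in
$\Sigma_\alpha:=\{\rho e^{\ii\varphi}:\rho\ge0,\ |\varphi|\le\alpha\}$ for all complex
vectors $x$. If $-A$ is $\alpha$-sectorial, then
$|\Im(x^*Ax)|\le\sin\alpha\,\|x\|\|Ax\|$ and hence
\begin{equation}\label{sector}
\|(\ii\omega I-A)x\|^2\ge(1-\sin\alpha)\big(\omega^2\|x\|^2+\|Ax\|^2\big),\qquad\omega\in\R.
\end{equation}
In particular, $\kappa\le\cond(A)/\sqrt{1-\sin\alpha}$ in this case.

\section{Reduced order model and error measure}\label{sec:rom}

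The reachability Gramian $P=\E\int_0^\infty\Phi(t)BB^\top\Phi(t)^\top dt$ is the unique
solution of $\mathcal L(P)=-BB^\top$. Let $\lambda_1\ge\dots\ge\lambda_n$ be its eigenvalues
and fix $1\le r<n$ with $\lambda_r>0$. An orthogonal change of coordinates affects neither
the constants nor the matrix classes introduced above. Therefore, we may assume that
\[
P=\begin{bmatrix}\Lambda_1&0\\0&\Lambda_2\end{bmatrix},\qquad
V=\begin{bmatrix}I_r\\0\end{bmatrix},\qquad V_2=\begin{bmatrix}0\\I_{n-r}\end{bmatrix},
\]
where $\Lambda_1$ has the eigenvalues $\lambda_1,\dots,\lambda_r$. The blocks $\Lambda_1$
and $\Lambda_2$ need not be diagonal. With $A$, $B$, $N_i$ partitioned accordingly, the ROM
of \cite{RP} is
\begin{equation}\label{rom}
d\hat x(t)=[A_{11}\hat x(t)+B_1u(t)]dt+\sum_{i=1}^qN_{i,11}\hat x(t)dW_i(t),\qquad\hat x(0)=0.
\end{equation}
Let $\hat\Phi$ and $\hat{\mathcal L}$ be its fundamental solution and its Lyapunov operator.
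The existence of the reduced Gramian and the inequality $\tr(\hat P)\le\tr(\Lambda_1)$ are
proved in \cite[Theorem 4.4, Corollary 4.6]{RP}. We need the matrix version, which follows
from a standard comparison argument.

\begin{lem}\label{lem:gram}
The Gramian $\hat P=\E\int_0^\infty\hat\Phi(t)B_1B_1^\top\hat\Phi(t)^\top dt$ exists and
satisfies $\hat P\le\Lambda_1$.
\end{lem}
\begin{proof}
The upper left block of $\mathcal L(P)=-BB^\top$ gives
$B_1B_1^\top\le-\hat{\mathcal L}(\Lambda_1)$. Since $e^{t\hat{\mathcal L}}$ preserves the
order, $\int_0^Te^{t\hat{\mathcal L}}(B_1B_1^\top)dt
\le\Lambda_1-e^{T\hat{\mathcal L}}(\Lambda_1)\le\Lambda_1$ for every $T>0$.
\end{proof}

Consequently, the $\mathcal H_2$ error $\cE$ in \eqref{old}, defined by
\[
\cE^2:=\E\int_0^\infty\|\Phi(t)B-V\hat\Phi(t)B_1\|_F^2\,dt,
\]
is finite. We record two elementary properties. The first one shows that $\cE$ also controls
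the second moment of the state error.

\begin{lem}\label{lem:basic}
It holds that $\sup_{t\in[0,T]}\E\|x(t)-V\hat x(t)\|^2\le\cE^2\|u\|^2_{L^2_T}$. Furthermore,
every $\tilde V\in\R^{n\times r}$ and every $\R^{r\times m}$-valued process $\tilde X$ satisfy
\begin{equation}\label{width}
\E\int_0^\infty\|\Phi(t)B-\tilde V\tilde X(t)\|_F^2\,dt\ge\tr(\Lambda_2).
\end{equation}
\end{lem}
\begin{proof}
The matrix $\Gamma(t,s)=\Phi(t,s)B-V\hat\Phi(t,s)B_1$ is independent of $\mathcal F_s$ and
has the law of $\Gamma(t-s,0)$. Minkowski's inequality therefore yields
\[
\big(\E\|x(t)-V\hat x(t)\|^2\big)^{1/2}\le
\int_0^t\big(\E\|\Gamma(t-s,0)\|_F^2\big)^{1/2}\big(\E\|u(s)\|^2\big)^{1/2}ds
\le\cE\|u\|_{L^2_T}.
\]
Let $\Pi$ be the orthogonal projector onto the image of $\tilde V$. The left side of
\eqref{width} is at least $\tr((I-\Pi)P)$, which is at least $\tr(\Lambda_2)$ by Ky Fan's
maximum principle.
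\end{proof}

\section{Quasi-optimality of the reduced system}\label{sec:main}
\subsection{Reduction to a deterministic system}

Set $B_0=[\,B\ \ N_1P^{1/2}\ \cdots\ N_qP^{1/2}\,]$, so that
\begin{equation}\label{lyap0}
AP+PA^\top=-B_0B_0^\top.
\end{equation}
This way of writing the equation for $P$ is familiar from fixed point methods for its
solution \cite{Damm08}. It shows that the deterministic system $(A,B_0)$ has the Gramian $P$
and hence leads to the same matrix $V$. Its reduction error $\cE_0$ is given by
\[
\cE_0^2:=\int_0^\infty\|D(t)B_0\|_F^2\,dt,\qquad D(t):=e^{At}-Ve^{A_{11}t}V^\top,
\]
and is finite by Lemma \ref{lem:gram} applied to $(A,B_0)$. The next result compares the two
errors without using a stability margin of the ROM.

\begin{prop}\label{prop:transfer}
It holds that $\cE^2\le c_\nu\cE_0^2$.
\end{prop}
\begin{proof}
Let $\hat X(t)=V\hat\Phi(t)B_1$ and $E(t)=\Phi(t)B-\hat X(t)$. Variation of constants gives
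\begin{align*}
\Phi(t)B&=e^{At}B+\sum_i\int_0^te^{A(t-s)}N_i\Phi(s)B\,dW_i(s),\\
\hat X(t)&=Ve^{A_{11}t}V^\top B+\sum_i\int_0^tVe^{A_{11}(t-s)}V^\top N_i\hat X(s)\,dW_i(s).
\end{align*}
Hence, $E=E_1+E_2$ with
\[
E_1(t)=D(t)B+\sum_i\int_0^tD(t-s)N_i\hat X(s)dW_i(s),\qquad
E_2(t)=\sum_i\int_0^te^{A(t-s)}N_iE(s)dW_i(s).
\]
Lemma \ref{lem:gram} implies $V\hat PV^\top\le P$. By It\^o's isometry and Fubini's theorem,
\[
\E\int_0^\infty\|E_1(t)\|_F^2dt=\int_0^\infty\tr\Big(D(t)\Big[BB^\top+
\sum_iN_iV\hat PV^\top N_i^\top\Big]D(t)^\top\Big)dt\le\cE_0^2.
\]
Now, set $M=\sum_iN_i^\top QN_i$ and $\|X\|_*^2=\E\int_0^\infty\tr(X^\top(I+M)X)dt$. The
equation for $Q$ means that $Q=\int_0^\infty e^{A^\top t}(I+M)e^{At}dt$. A second application
of It\^o's isometry thus gives
\[
\|E_2\|_*^2=\E\int_0^\infty\tr(E^\top ME)\,dt=\|E\|_*^2-\cE^2.
\]
From $0\le M\le\nu I$, we obtain $\|E_2\|_*\le\sqrt\nu\,\cE$,
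$\|E\|_*\le\sqrt{1+\nu}\,\cE$ and $\|E_1\|_*\le\sqrt{1+\nu}\,\cE_0$. Therefore,
\[
\cE^2=\|E\|_*^2-\|E_2\|_*^2\le\|E_1\|_*\big(\|E\|_*+\|E_2\|_*\big)\le\sqrt{c_\nu}\,\cE_0\,\cE.
\qedhere
\]
\end{proof}

\subsection{The error in the frequency domain}

By \eqref{lyap0}, we have $A_{11}\Lambda_1+\Lambda_1A_{11}^\top\le0$. Since $\Lambda_1>0$,
the matrix $A_{11}$ has no eigenvalue with positive real part. For $s$ outside of its
spectrum, we set
\begin{gather*}
Z(s)=\begin{bmatrix}(sI-A_{11})^{-1}A_{12}\\I\end{bmatrix},\qquad
Y(s)=\begin{bmatrix}A_{21}(sI-A_{11})^{-1}&I\end{bmatrix},\\
\Delta(s)=sI-A_{22}-A_{21}(sI-A_{11})^{-1}A_{12},\qquad
H(s)=\Delta(s)\Lambda_2+\Lambda_2\Delta(s)^*.
\end{gather*}
Block multiplication shows that $(sI-A)Z=V_2\Delta$ and $Y(sI-A)=\Delta V_2^\top$. For
$\Re s\ge0$, it follows that $\Delta$ is invertible and that
\begin{equation}\label{schur}
\Delta=Z^*(sI-A)Z,\qquad RV_2=Z\Delta^{-1},\qquad V_2^\top RV_2=\Delta^{-1}.
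\end{equation}
The algebra behind \eqref{freq} below goes back to Enns' analysis of balanced truncation
\cite{Enns}; see also \cite{SA}. Inequality \eqref{poisson} allows us to leave the imaginary
axis, near which the reduced resolvent can be arbitrarily large.

\begin{lem}\label{lem:freq}
We have $H(s)\ge0$ whenever $\Re s\ge0$ and $H(s)$ is defined. Moreover,
\begin{gather}
\cE_0^2=\frac1{2\pi}\int_\R\tr\big(V_2^\top R(\ii\omega)^*R(\ii\omega)V_2\,H(\ii\omega)\big)d\omega,
\label{freq}\\
\frac1\pi\int_\R\frac{t}{t^2+\omega^2}H(\ii\omega)\,d\omega\le H(t)-2t\Lambda_2,\qquad t>0.
\label{poisson}
\end{gather}
\end{lem}
\begin{proof}
Since $P$ is block diagonal, $Y(sI-A)PY^*=\Delta\Lambda_2$. Adding the adjoint and using
\eqref{lyap0}, we find
\begin{equation}\label{enns}
H(s)=Y(s)\big(B_0B_0^\top+2\Re(s)P\big)Y(s)^*\ge0.
\end{equation}
The Laplace transform of $D$ is $R(s)-V(sI-A_{11})^{-1}V^\top=R(s)V_2Y(s)$, as one sees by
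multiplying with $sI-A$ from the left. Plancherel's theorem for $DB_0$ and \eqref{enns} now
give \eqref{freq}.

For a complex vector $v$, the function $h(s)=v^*H(s)v=2\Re(v^*\Delta(s)\Lambda_2v)$ is
harmonic and nonnegative in the open right half plane. Apart from finitely many points, it is
continuous up to the imaginary axis, and $h(t)/t\to2v^*\Lambda_2v$ as $t\to\infty$. Its
Herglotz representation therefore gives
$h(t)=2t\,v^*\Lambda_2v+\frac1\pi\int_\R\frac t{t^2+\omega^2}d\mu(\omega)$ with a positive
measure $\mu$ whose absolutely continuous part is $h(\ii\omega)d\omega$. This proves
\eqref{poisson}.
\end{proof}

\subsection{A priori error bounds and stability}

We can now prove the main result. It does not require the ROM to be asymptotically stable,
and no gap between $\lambda_r$ and $\lambda_{r+1}$ is needed.

\begin{thm}\label{main}
Let \eqref{sys} be mean square asymptotically stable, and let $\kappa$ and $c_\nu$ be given by
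\eqref{constants}. For every input matrix $B$ and every $r<n$ with $\lambda_r>0$, the ROM
\eqref{rom} satisfies
\[
\tr(\Lambda_2)\le\cE^2\le c_\nu C_A\tr(\Lambda_2)\qquad\text{and}\qquad
\sup_{t\in[0,T]}\E\|x(t)-V\hat x(t)\|^2\le c_\nu C_A\tr(\Lambda_2)\|u\|_{L^2_T}^2,
\]
where one can take
\begin{enumerate}
\item[(a)] $C_A=8\kappa^2$ in general,
\item[(b)] $C_A=\dfrac{c}{1-\sin\alpha}(1+\log\kappa)^{1+2\alpha/\pi}$ with an absolute
constant $c$ if $-A$ is $\alpha$-sectorial,
\item[(c)] $C_A=1+\dfrac1\pi\log\kappa$ if $A$ is symmetric.
\end{enumerate}
No structure is imposed on the matrices $N_i$ in any of these cases.
\end{thm}
\begin{proof}
By Lemma \ref{lem:basic} and Proposition \ref{prop:transfer}, it suffices to show that
$\cE_0^2\le C_A\tr(\Lambda_2)$.\smallskip

(a) Let $t=2\|A\|$. We have $t\|R(\ii\omega)\|\le2\kappa$ and
$|\omega|\|R(\ii\omega)\|=\|I+AR(\ii\omega)\|\le2\kappa$, so that
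$\|R(\ii\omega)\|^2\le8\kappa^2/(t^2+\omega^2)$. Lemma \ref{lem:freq} yields
\[
\cE_0^2\le\frac{4\kappa^2}t\tr\big(H(t)-2t\Lambda_2\big)
=\frac{8\kappa^2}t\tr\big((\Delta(t)-tI)\Lambda_2\big).
\]
The claim follows since $\|\Delta(t)-tI\|\le\|A\|+\|A\|^2/(t-\|A\|)=t$.\smallskip

(b) Set $a=1/\|A^{-1}\|$, $b=\|A\|$ and $t_j=2^ja$ for $j=0,\dots,J:=\lceil\log_2\kappa\rceil$.
Then, $t_J\ge b$. For every $\omega\in\R$, there is $t\in\{t_0,\dots,t_J\}$ with
\begin{equation}\label{dyadic}
\max_{\mu\in[a,b]}\frac{(t+\mu)^2}{\omega^2+\mu^2}\le\frac{10\,t^2}{t^2+\omega^2}.
\end{equation}
Indeed, for $|\omega|\le t_0$ and $t=t_0$, the left side is at most $4$. For
$t_{j-1}<|\omega|\le t_j$ and $t=t_j\le2|\omega|$, it is at most $5$. In both cases, the right
side is at least $5$. For $|\omega|>t_J$ and $t=t_J$, the left side is at most
$4t^2/\omega^2\le8t^2/(t^2+\omega^2)$.

By \eqref{sector} with $\mu=\|Ax\|/\|x\|$, the left side of \eqref{dyadic} is an upper bound
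for $(1-\sin\alpha)\|(tI-A)R(\ii\omega)\|^2$. We write
$R(\ii\omega)=[(tI-A)R(\ii\omega)]R(t)$ and use that
\[
tR(t)^\top R(t)\le R(t)^\top\He(tI-A)R(t)=\He R(t).
\]
For all $\omega$, this leads to
\[
R(\ii\omega)^*R(\ii\omega)\le\frac{10}{1-\sin\alpha}\sum_{j=0}^J\frac{t_j}{t_j^2+\omega^2}\He R(t_j).
\]
Lemma \ref{lem:freq} and \eqref{schur} now give
\begin{equation}\label{sumj}
\cE_0^2\le\frac5{1-\sin\alpha}\sum_{j=0}^J\tr\big(\Delta(t_j)^{-1}H(t_j)\big).
\end{equation}
For $t\ge a$, the real matrix $\Delta(t)$ is $\alpha$-sectorial by \eqref{schur}. Since
$\He A\le0$, both $R(t)$ and $(tI-A_{11})^{-1}$ have norm at most $1/t$. Hence,
$\|\Delta(t)^{-1}\|\le1/t$, $\|\Delta(t)\|\le t+b+b^2/t$ and $\cond(\Delta(t))\le3\kappa^2$.
By Lemma \ref{lem:kato}, each of the $J+1$ traces in \eqref{sumj} is at most
$c_0(1+\log(3\kappa^2))^{2\alpha/\pi}\tr(\Lambda_2)$, which proves (b).\smallskip

(c) The spectrum of $-A$ lies in $[a,b]$, where $b/a=\kappa$. Fix $\omega\neq0$. By
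\eqref{schur}, we have $\Delta(\ii\omega)=F+\ii\omega K$ with the Hermitian positive definite
matrices $F=-Z^*AZ$ and $K=Z^*Z$, which satisfy $aK\le F\le bK$. Because $A=A^\top$, it holds
that $\Delta=\Delta^\top$. Thus, $F=(\Delta+\overline\Delta)/2$ and
$\omega K=(\Delta-\overline\Delta)/(2\ii)$ are real. Consequently,
\begin{equation}\label{traceid}
\tr\big(F^{-1}H(\ii\omega)\big)=2\Re\tr\big((I+\ii\omega F^{-1}K)\Lambda_2\big)=2\tr(\Lambda_2).
\end{equation}
(The counterpart of \eqref{traceid} at $\omega=0$ is the known trace formula for balanced
truncation of symmetric systems, compare with \cite{OR}.) Choose a real invertible $G$ with
$F=G^\top G$ and $K=G^\top\diag(1/\mu_j)G$, where $\mu_j\in[a,b]$. Then,
\[
V_2^\top R^*RV_2=\Delta^{-*}K\Delta^{-1}
=G^{-1}\diag\Big(\frac{\mu_j}{\mu_j^2+\omega^2}\Big)G^{-\top}\le m(\omega)F^{-1},
\]
where $m(\omega)=\max_{\mu\in[a,b]}\mu/(\mu^2+\omega^2)$. The maximum is attained at the
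point of $[a,b]$ that is closest to $|\omega|$. Using \eqref{freq} and \eqref{traceid}, we
obtain
\[
\cE_0^2\le\frac{2\tr(\Lambda_2)}\pi\Big(\int_0^a\frac{a\,d\omega}{a^2+\omega^2}
+\int_a^b\frac{d\omega}{2\omega}+\int_b^\infty\frac{b\,d\omega}{b^2+\omega^2}\Big)
=\Big(1+\frac{\log\kappa}\pi\Big)\tr(\Lambda_2).\qedhere
\]
\end{proof}

By \eqref{width}, no ROM of order $r$ with a linear reconstruction of the state, including
balanced truncation and $\mathcal H_2$-optimal models, can reduce the full state error $\cE$
by more than the factor $\sqrt{c_\nu C_A}$.

\begin{remark}
Let $A$ be symmetric. The weight in \eqref{old} contains the block $A_{12}$, and estimating
its factors in norm gives $\|\mathcal W_0\|\le1+\kappa$ if $N_i=0$. For a diffusion equation on
a grid of width $h$, this is of order $h^{-2}$, whereas $C_A$ is of order $|\log h|$. The noise
constant can often be bounded without computing $Q$. The integral representation of $Q$ gives
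$Q\le(1+\nu)(-2A)^{-1}$. Hence, if $\rho:=\|\sum_iN_i^\top(-2A)^{-1}N_i\|<1$, then
$\nu\le\rho/(1-\rho)$ and $c_\nu\le(1-\sqrt\rho)^{-2}$.
\end{remark}

The ROM can fail to be asymptotically stable \cite[Example 4.2]{RP}. Theorem \ref{main}
excludes this under a condition that does not involve the reduced coefficients.

\begin{kor}
If $\lambda_r>(c_\nu C_A-1)\tr(\Lambda_2)$, then $\hat P>0$ and \eqref{rom} is mean square
asymptotically stable.
\end{kor}
\begin{proof}
By orthogonality,
$\cE^2=\tr(\Lambda_2)+\E\int_0^\infty\|V^\top\Phi(t)B-\hat\Phi(t)B_1\|_F^2dt$. If
$\hat Pv=0$ for a unit vector $v$, then $v^\top\hat\Phi B_1=0$, so that the integral term is at
least $v^\top\Lambda_1v\ge\lambda_r$. This contradicts Theorem \ref{main}. Hence, $\hat P>0$.
Since $e^{t\hat{\mathcal L}}(\hat P)=\int_t^\infty e^{s\hat{\mathcal L}}(B_1B_1^\top)ds\to0$,
it follows that $\E\|\hat\Phi(t)\|_F^2=\tr(e^{t\hat{\mathcal L}}(I))\to0$. In finite dimensions,
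this decay is exponential.
\end{proof}

\section{A priori bounds for bilinear systems}\label{sec:bil}

Let $A$ be Hurwitz, let $u$ be deterministic and consider
\begin{equation}\label{bil}
\dot z(t)=Az(t)+Bu(t)+\sum_{i=1}^mN_iz(t)u_i(t),\qquad z(0)=0.
\end{equation}
Following \cite[Section 5]{RP}, we choose $\gamma>0$ such that the stochastic system with
coefficients $(A,B/\gamma,N_i/\gamma)$ is mean square asymptotically stable. Its quantities
are marked by the index $\gamma$, and $\hat z$ solves the Galerkin projection of \eqref{bil}
with the basis $V_\gamma$. Let $u^0$ be obtained from $u$ by setting the components with
$N_i=0$ to zero. In contrast to \cite[Theorem 5.2]{RP}, the following bound has no weight and
no stability assumption on the ROM.

\begin{thm}
If $\lambda_{\gamma,r}>0$ and $C_A$ is as in Theorem \ref{main}, then
\[
\sup_{t\in[0,T]}\|z(t)-V_\gamma\hat z(t)\|^2\le c_{\nu_\gamma}C_A\tr(\Lambda_{\gamma,2})\,
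\gamma^2\exp\big\{\gamma^2\|u^0\|_{L^2_T}^2\big\}\|u\|_{L^2_T}^2.
\]
\end{thm}
\begin{proof}
We use an estimate of Redmann \cite{R21}, restated in \cite[Section 2]{R26}. For arbitrary
coefficients and $X\ge0$, the fundamental solution $\Psi$ of $\dot z=Az+\sum_iN_izv_i$ satisfies
\[
\Psi(t,s)X\Psi(t,s)^\top\le\exp\Big\{\int_s^t\|v(\tau)\|^2d\tau\Big\}\,
\E[\Phi(t-s)X\Phi(t-s)^\top].
\]
Apply this to the coefficients $\diag(A,A_{11})$ and $\diag(N_i,N_{i,11})/\gamma$, with
$v=\gamma u^0$, $X=B_eB_e^\top$ and $B_e=[\,B^\top\ B_1^\top\,]^\top$. For
$C_e=[\,I\ \ {-V_\gamma}\,]$, we obtain
\[
\int_0^t\|C_e\Psi(t,s)B_e\|_F^2ds\le\exp\big\{\gamma^2\|u^0\|_{L^2_T}^2\big\}\gamma^2\cE_\gamma^2.
\]
Since $z(t)-V_\gamma\hat z(t)=\int_0^tC_e\Psi(t,s)B_eu(s)ds$, the claim follows from the
Cauchy--Schwarz inequality and Theorem \ref{main}.
\end{proof}

\section{Sharpness of the bounds}\label{sec:sharp}

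Unless stated otherwise, the systems below have no noise, so that $\cE=\cE_0$. All of them
satisfy $\lambda_r>\lambda_{r+1}$, which makes the dominant subspace unique.

\subsection{General drift and the noise constant}

\begin{example}
For $0<\varepsilon\le1/4$, let $r=2$ and
\[
A_\varepsilon=\begin{bmatrix}-\varepsilon&1&0\\0&-\varepsilon&2\\0&-1&-1\end{bmatrix},\qquad
B=\begin{bmatrix}\varepsilon^{-1/2}&0\\-2\varepsilon^{1/2}&0\\0&\sqrt2\end{bmatrix}.
\]
The Gramian is $P=\diag(1/(2\varepsilon^2),2,1)$, so that $\Lambda_2=1$. Moreover,
\[
\Delta(s)=s+1+\frac2{s+\varepsilon},\qquad
R(s)_{13}=\frac2{(s+\varepsilon)\big((s+\varepsilon)(s+1)+2\big)}.
\]
For $|\omega|\le\varepsilon$, we have $H(\ii\omega)\ge2/\varepsilon$ and
$|R(\ii\omega)_{13}|\gtrsim1/\varepsilon$, with constants independent of $\varepsilon$. Hence,
$\cE^2\gtrsim\varepsilon^{-2}$ by \eqref{freq}. The lower right $2\times2$ block of
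$A_\varepsilon$ has eigenvalues with real part at most $-1/2$. The block triangular form thus
gives $\|e^{A_\varepsilon t}\|\lesssim e^{-\varepsilon t}$ and $\kappa\lesssim1/\varepsilon$.
Therefore, the order $\kappa^2$ in (a) is optimal.

Next, let $A=A_\varepsilon-\sigma I$, $q=1$ and $N_1=\sqrt{2\sigma}I$. Both fundamental
solutions are then multiplied by the same scalar process, whose second moment is $1$. Thus, $P$,
$Q$ and $\cE$ do not change, and $\nu=2\sigma\|Q\|\lesssim\sigma/\varepsilon$. Given $\alpha$,
we can fix $\sigma$ so large that $-A$ is $\alpha$-sectorial and $\kappa\le2$ for all
$\varepsilon$. Hence, the order $\nu^2$ of $c_\nu$ is optimal in (a) and (b). We do not know
whether it is optimal in (c).
\end{example}

\subsection{Symmetric drift}

The logarithm in (c) is needed even for a single input and a single truncated state.

\begin{prop}
For every $k>1$, there is a system with $m=1$, $A=A^\top$ and $\kappa\le k$ such that
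$\cE^2\ge\frac1\pi\log(4k)\tr(\Lambda_2)>0$ for $r=n-1$.
\end{prop}
\begin{proof}
Let $A=-\diag(a_1,\dots,a_n)$ with $a_j=\frac{k+1}2-\frac{k-1}2\cos\frac{j\pi}{n+1}$. By
Cauchy's determinant formula, all minors of $C=[1/(a_j+a_l)]_{j,l}$ are positive. As is usual in
matrix scaling, we minimize $\frac12y^\top Cy-\sum_j\log|y_j|$, here over the orthant
$(-1)^jy_j>0$. The minimizer satisfies $(Cy)_j=1/y_j$. Let $B=(|y_j|)_j$. Then,
$P=\diag(B)C\diag(B)$ and $Pp=p$ for $p=((-1)^j/\sqrt n)_j$. The matrix with entries
$(-1)^{j+l}(P^{-1})_{jl}$ is entrywise positive and has a positive eigenvector for the
eigenvalue $1$. By Perron's theorem, $\lambda_n=1<\lambda_{n-1}$.

Thus, $p$ is the truncated direction and, by \eqref{schur},
\[
\frac1{\Delta(s)}=\frac1n\sum_{j=1}^n\frac1{s+a_j}\longrightarrow\frac1{\sqrt{(s+1)(s+k)}}
\qquad\text{as }n\to\infty,\quad\Re s\ge0.
\]
With the scalars $F$ and $K$ from the proof of Theorem \ref{main}(c), the integrand in
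\eqref{freq} equals $2FK/|\Delta|^2=\sin(2\arg\Delta(\ii\omega))/\omega$. Fatou's lemma and the
substitution $\omega\mapsto k/\omega$ on $[\sqrt k,\infty)$ give
\[
\liminf_{n\to\infty}\cE^2\ge\frac1\pi\int_0^\infty\frac{(1+k)\,d\omega}{\sqrt{(1+\omega^2)(k^2+\omega^2)}}
\ge\frac2\pi\int_0^{\sqrt k}\frac{d\omega}{\sqrt{1+\omega^2}}>\frac1\pi\log(4k).\qedhere
\]
\end{proof}

\subsection{Sectorial drift}

The last construction combines a Toeplitz matrix with geometric weights. This device is taken
from McIntosh's counterexample to the square root problem for sectorial forms \cite{McI}.

\begin{thm}
Let $\alpha\in(0,\pi/2)$ and $0<p<1+2\alpha/\pi$. Then, the quotient
$\cE^2/\big((1+\log\kappa)^p\tr(\Lambda_2)\big)$ is unbounded on the class of systems without
noise for which $-A$ is $\alpha$-sectorial.
\end{thm}
\begin{proof}
Set $\beta=2\alpha/\pi$ and fix $\beta'\in(0,1)$ with $\beta+\beta'>p$. Let $\eta\in(0,1)$ be so
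small that $\theta:=\log_4(1+\eta)$ satisfies $\beta+\beta'-\theta>p$. Below, we decrease $\eta$
further and then choose a small $\tau\in(0,1/2]$. The integer $d\ge4$ tends to infinity, and
constants in $\lesssim$ and $\gtrsim$ do not depend on $d$, on indices or on frequencies.\smallskip

\emph{Step 1: A scalar function.} Let $w_j=\eta(1+\eta)^{j-1}$ and
\[
f(s)=1+\sum_{j=1}^d\frac{w_js}{s+4^j},\qquad\psi(t)=\big(\min\{\max\{t,1\},4^d\}\big)^\theta.
\]
If $s=0$ or $|\arg s|\le\pi/2+\alpha$, then $|s+4^j|\ge\cos\alpha\max\{|s|,4^j\}$. With $k$
being the number of $j\in\{1,\dots,d\}$ with $4^j\le|s|$, we obtain
\[
|f(s)-(1+\eta)^k|\le\frac1{\cos\alpha}\Big(\sum_{j\le k}w_j4^{j-k}+\sum_{j>k}w_j4^{k+1-j}\Big)
\le\frac{4\eta}{\cos\alpha}(1+\eta)^k.
\]
Hence, we can fix $\eta$ such that, for these $s$,
\begin{equation}\label{f}
|\arg f(s)|\le(1-\beta')\pi/4,\qquad\psi(|s|)\lesssim|f(s)|\lesssim\psi(|s|).
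\end{equation}

\emph{Step 2: The drift.} Let $S\in\R^{d\times d}$ be the lower shift. If $\phi$ is analytic near
the closed unit disc, then $\phi(S)$ is a finite section of the Toeplitz operator with symbol
$\phi$. Thus, $\|\phi(S)\|\le\max_{|z|=1}|\phi(z)|$, and $\Re\phi\ge0$ implies $\He\phi(S)\ge0$.
Set
\[
\zeta(z)=1+1/d-z,\qquad g=\zeta^\beta,\qquad G=\zeta(S),\qquad T=G^\beta.
\]
On the disc, $|\arg g|\le\alpha$ and $d^{-\beta}\le|g|\le3$. In particular, $T$ is
$\alpha$-sectorial. Define the symmetric positive definite matrix $L\in\R^{(d+1)\times(d+1)}$ by
\[
x^\top Lx=x_{d+1}^2+\sum_{j=1}^d\xi_j^2,\qquad\xi_j=2^jx_j-\sqrt{w_j}\,x_{d+1}.
\]
With $M=2^d\diag(\tau^{-1},\dots,\tau^{-d})$ and $\mathcal D=\diag(I_{d^2},M)$, we choose
\[
A=-\mathcal D(L\otimes T)\mathcal D,\qquad n=d^2+d,\qquad r=d^2.
\]
The matrix $-A$ is congruent to $I\otimes T$ and hence $\alpha$-sectorial. The norms of $L$, $T$,
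$\mathcal D$ and of their inverses grow at most exponentially in $d$, so that
$\log\kappa\lesssim d$ for fixed $\tau$. We have $A_{11}=-\diag(4^j)\otimes T$, and the $j$th
blocks of $A_{12}$ and $A_{21}$ are $2^j\sqrt{w_j}\,TM$ and $2^j\sqrt{w_j}\,MT$. Therefore,
\[
\Delta(\ii\omega)=\ii\omega I+M\phi_\omega(S)M,\qquad\phi_\omega=g\,f(\ii\omega/g).
\]
Since $\psi(|\omega|)/3\le\psi(|\omega|/|g|)\le3\psi(|\omega|)/|g|$, it follows from \eqref{f}
that
\begin{equation}\label{symbol}
|\phi_\omega|\lesssim\psi(|\omega|),\qquad
\Re(\phi_\omega\zeta^{-\beta-\beta'})\gtrsim\psi(|\omega|)\Re(\zeta^{-\beta'}),\qquad
\Re(\zeta^{-\beta'})\gtrsim1
\end{equation}
on the disc. The constants in \eqref{symbol} do not depend on $\tau$.\smallskip

\emph{Step 3: A block diagonal Lyapunov matrix.} Write $G^{-\beta-\beta'}=\sum_ku_kS^k$, where
$0<u_k\le k+1$ by the binomial series. The symmetric matrix
$X_2=[\tau^{|k-l|}u_{|k-l|}]_{k,l=1}^d$ satisfies $\|X_2\|\lesssim1$ and
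\[
MX_2M^{-1}=G^{-\beta-\beta'}+\sum_{k\ge1}\tau^{2k}u_k(S^\top)^k.
\]
The last sum has norm $O(\tau^2)$ uniformly in $d$. By \eqref{symbol}, we can fix $\tau$ so small
that
\begin{equation}\label{pr}
M^{-1}\He\big(\Delta(\ii\omega)X_2\big)M^{-1}=\He\big(\phi_\omega(S)MX_2M^{-1}\big)
\gtrsim\psi(|\omega|)\He G^{-\beta'}\gtrsim I.
\end{equation}
We use the strict Kalman--Yakubovich--Popov lemma \cite{Rantzer} in the following form. If
$A_{11}$ is Hurwitz and a real symmetric $\mathcal M$ satisfies
$Y(\ii\omega)\mathcal MY(\ii\omega)^*<0$ for all $\omega\in\R\cup\{\infty\}$, then
$\mathcal M+AVX_1V^\top+VX_1V^\top A^\top<0$ for some real symmetric $X_1$. For
$\mathcal M=AV_2X_2V_2^\top+V_2X_2V_2^\top A^\top$, we have $Y\mathcal MY^*=-2\He(\Delta X_2)$ on
the imaginary axis, as in the derivation of \eqref{enns}. By \eqref{pr}, there is thus
$X=\diag(X_1,X_2)$ with $AX+XA^\top<0$. Since $A$ is Hurwitz, $X>0$.\smallskip

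\emph{Step 4: Ordering the eigenvalues.} We still have to make the first block dominant. Let
$\varrho=\sqrt{1+\eta}/2<1$ and define the symmetric matrix $K$ by
$x^\top Kx=\sum_{j=1}^dy_j^2$, where $y_j=x_j-\varrho x_{j-1}$ and $x_0=0$. Then,
$K=\diag(K_1,0)$ with $K_1\ge(1-\varrho)^2I_d$. We have $2y_1=\xi_1+\sqrt\eta\,x_{d+1}$ and
$2^jy_j=\xi_j-2\varrho\xi_{j-1}$ for $j\ge2$. With $y_{d+1}:=0$, this gives
\[
(Kx)^\top L(Kx)=\sum_{j=1}^d4^j(y_j-\varrho y_{j+1})^2\lesssim x^\top Lx.
\]
Hence, $\tilde K=L^{1/2}KL^{-1/2}$ satisfies $\|\tilde K\|\lesssim1$. The matrix
$X'=(I+\varepsilon K)\otimes I_d$ commutes with $\mathcal D$. Therefore, $-AX'$ is congruent to
$(I+\varepsilon\tilde K)\otimes\tilde T$ with $\tilde T=(\He T)^{-1/2}T(\He T)^{-1/2}$. Since
$\He\tilde T=I$ and $\|\tilde T\|\le1/\cos\alpha$, we have $AX'+X'A^\top\le0$ for some
$\varepsilon>0$ independent of $d$.

Choose $\varepsilon'>0$, independent of $d$, with $\varepsilon'\|X_2\|<\varepsilon(1-\varrho)^2$
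and set
\[
P=X'+\varepsilon'X,\qquad B=(-AP-PA^\top)^{1/2}.
\]
Then, $P$ is the Gramian of $(A,B)$. It is block diagonal with
$\Lambda_1\ge(1+\varepsilon(1-\varrho)^2)I$ and $\Lambda_2=I+\varepsilon'X_2$. Thus, the first $r$
coordinates span the dominant subspace, and $\tr(\Lambda_2)\lesssim d$. Since
$\He\Delta(\ii\omega)\ge0$ by \eqref{schur}, inequality \eqref{pr} yields
\begin{equation}\label{Hlow}
M^{-1}H(\ii\omega)M^{-1}\gtrsim\psi(|\omega|)\He G^{-\beta'}.
\end{equation}

\emph{Step 5: The error.} Let $1\le j\le d$ and
$\omega\in I_j:=[4^{j-1}d^{-\beta},4^jd^{-\beta})$. By \eqref{schur}, the $j$th block of
$R(\ii\omega)V_2M$ is
\[
\Theta=2^j\sqrt{w_j}\,(\ii\omega T^{-1}+4^jI)^{-1}\big(\ii\omega M^{-2}+\phi_\omega(S)\big)^{-1}.
\]
We have $\|\omega T^{-1}\|\le4^j$, $\|M^{-2}\|\le4^{-d}$ and
$\|T^{-1}\phi_\omega(S)\|\lesssim\psi(4^j)\lesssim w_j$. Consequently,
$\|T^{-1}\Theta^{-1}\|\lesssim2^j\sqrt{w_j}$, that is,
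$\Theta^*\Theta\gtrsim4^{-j}w_j^{-1}T^{-\top}T^{-1}$. Moreover,
$\psi(\omega)\ge\omega^\theta\gtrsim d^{-\theta}w_j$. By \eqref{Hlow}, the integrand in
\eqref{freq} is at least
\[
\tr\big(\Theta^*\Theta M^{-1}HM^{-1}\big)\gtrsim
4^{-j}d^{-\theta}\tr\big((G^{-\beta})^\top G^{-\beta-\beta'}\big).
\]
For fixed $\sigma>0$ and $k<d$, the coefficient of $S^k$ in $G^{-\sigma}$ is
$(1+1/d)^{-\sigma-k}\binom{\sigma+k-1}k\gtrsim(k+1)^{\sigma-1}$. The last trace is therefore
\[
\gtrsim\sum_{k=0}^{d-1}(d-k)(k+1)^{2\beta+\beta'-2}\gtrsim d^{2\beta+\beta'}.
\]
Integration over the $d$ disjoint intervals $I_j$ gives $\cE^2\gtrsim d^{1+\beta+\beta'-\theta}$.
Hence, $\cE^2/\tr(\Lambda_2)\gtrsim d^{\beta+\beta'-\theta}$, whereas
$(1+\log\kappa)^p\lesssim d^p$.
\end{proof}

\appendix
\section{A trace inequality for sectorial matrices}

The following lemma is a quantitative substitute for the square root property of sectorial
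forms. The idea of treating the exponent of a fractional power as a complex variable follows
Kato \cite{Kato}.

\begin{lem}\label{lem:kato}
There is an absolute constant $c_0$ with the following property. If $D$ is real and
$\alpha$-sectorial, and $X$ is real and symmetric with $H:=DX+XD^\top\ge0$, then
\[
\tr(D^{-1}H)\le c_0\big(1+\log\cond(D)\big)^{2\alpha/\pi}\tr(X).
\]
\end{lem}
\begin{proof}
Since $X=\int_0^\infty e^{-tD}He^{-tD^\top}dt$, both sides are linear in $H$. We may thus assume
that $H=hh^\top$ with a real vector $h\neq0$. Set $\beta=2\alpha/\pi$, $k=\cond(D)$ and consider
the entire function
\[
F(z)=h^\top(D^\top)^{-1/2+z}D^{-1/2-z}h,\qquad z=x+\ii y.
\]
We have $F(\ii y)=\|D^{-1/2-\ii y}h\|^2>0$ and $F(1/2)=\tr(D^{-1}H)$. For $v=D^{-\ii y}h$, the
values $F(1/2+\ii y)=v^*D^{-1}v$ and $F(-1/2+\ii y)=v^*D^{-\top}v$ lie in $\Sigma_\alpha$. Hence,
the harmonic functions $\Re(e^{\pm\ii(\pi/2-\alpha)}F)$ are nonnegative on the boundary of the
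strip $|x|<1/2$. The spectrum of $D$ lies in $\Sigma_\alpha$, so that $F(z)=O(e^{\sigma|y|})$ on
vertical strips for every $\sigma\in(2\alpha,\pi)$. By the Phragm\'en--Lindel\"of principle, both
harmonic functions are nonnegative in the strip. They are positive there because $F(0)>0$.

Thus, $F^{1/\beta}$ has positive real part on the strip, which $w=\tan(\pi z/2)$ maps onto the unit
disc. Since
$\frac{1+|w|}{1-|w|}\le2\frac{1+|w|^2}{1-|w|^2}=\frac{2\cosh\pi y}{\cos\pi x}$, the Schwarz lemma
gives
\begin{equation}\label{schwarz}
\Big(\frac{\cos\pi x}{2\cosh\pi y}\Big)^\beta\le\frac{|F(z)|}{F(0)}\le
\Big(\frac{2\cosh\pi y}{\cos\pi x}\Big)^\beta,\qquad|x|<\frac12.
\end{equation}
The Mellin transform of $e^{-tD}h$ is $\Gamma(z)D^{-z}h$, and
$|\Gamma(1/2+\ii y)|^2=\pi/\cosh\pi y$. By Plancherel's theorem, \eqref{schwarz} and $\beta<1$,
\begin{equation}\label{mellin}
\tr(X)=\frac12\int_\R\frac{F(\ii y)}{\cosh\pi y}dy\ge
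\frac{F(0)}4\int_\R\frac{dy}{\cosh^2\pi y}=\frac{F(0)}{2\pi}.
\end{equation}

For $v=D^{-1/2-\ii y}h$, we further have
$|F(1+\ii y)|=|v^*D^\top D^{-1}v|\le kF(\ii y)\le2kF(0)\cosh\pi y$. Let $\delta=1/(2+2\log k)$ and
$c_1=\sup_y2e^{1-y^2}\cosh\pi y$. The function $e^{z^2}F(z)$ is bounded on vertical strips. Its
modulus is at most $c_1kF(0)$ for $x=1$. By \eqref{schwarz} and $\sin\pi\delta\ge\delta$, it is at
most $c_1\delta^{-\beta}F(0)$ for $x=1/2-\delta$. The three lines theorem yields
\[
F(1/2)\le c_1\delta^{-\beta}k^{2\delta}F(0)\le2ec_1(1+\log k)^\beta F(0).
\]
Together with \eqref{mellin}, this proves the claim.
\end{proof}

\end{document}
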